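\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}

\title{Discovery and Identification of $W'$ Bosons\\
from the Pair-Mass Spectrum in $e^+e^-\to W f\bar f'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study virtual $W'$ exchange in $e^+e^-\to Wf\bar f'$, where the $W$ is real and the charged fermion pair lies far above the $W$ peak. We derive the tree-level pair-mass spectrum in closed form, with the full dependence on $M_W$. For $\sqrt s=1$~TeV, 500~fb$^{-1}$ and a 2\% systematic error, the parton-level discovery limit for a $W'$ with standard couplings is 7.0~TeV. The published limits are 2.2~TeV from $e^+e^-\to\nu\bar\nu\gamma$ and 4.2~TeV from $e\gamma\to\nu q+X$. Comparable gains hold in the Un-Unified and Kaluza-Klein models. The process needs no backscattered laser, and it measures the $W'$ interactions with quarks and with leptons separately.
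\end{abstract}

\section{Introduction}

Many extensions of the Standard Model (SM) contain a heavy charged gauge boson, $W'$. We consider three benchmarks in which it couples to left-handed fermions: a lone $W'$ with SM couplings (SSM), the Un-Unified model (UUM) \cite{uum}, in which quarks and leptons have separate $SU(2)$ groups, and the first Kaluza-Klein excitations of the electroweak bosons (KK). We ask how heavy a $W'$ an $e^+e^-$ collider can detect in a charged-current process, and what it can then learn about the couplings.

Hewett \cite{hewett} proposed $e^+e^-\to\nu\bar\nu\gamma$ for this purpose. Godfrey, Kalyniak, Kamal, Doncheski and Leike analyzed that process and $e\gamma\to\nu q+X$ \cite{proc,nng,egam}. Their limits are the ones quoted in the linear collider review \cite{review}, and we know of no better charged-current limits at $\sqrt s=0.5$ or 1~TeV. Both processes exchange the $W'$ in the $t$-channel, where most events have small momentum transfer. The relative deviations are therefore small, and a 2\% systematic error removes much of the reach.

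We use $s$-channel exchange instead. An electron that radiates a real $W$ becomes a neutrino, which can annihilate with the positron into a pair of mass $m$. The $W'$ changes this rate by about $2m^2/M_{W'}^2$, and $m$ is measured in each event.

This route to charged currents is known. It underlies the effective neutrino approximation \cite{alikhanov}. It has been used for contact interactions at multi-TeV lepton colliders in the double-logarithmic approximation \cite{chen}, and for contact interactions and $W'$ bosons with neutrino parton distributions \cite{bigaran}. We will see that the logarithmic terms are a poor guide at 1~TeV and below. The exact SM spectrum was obtained in Refs.~\cite{muta,br}, and off-resonance events were studied for anomalous gauge couplings in Ref.~\cite{ggc}. What is new here is the $W'$ contribution to the exact spectrum, and the limits that follow from it.

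\section{Calculations and Results}

\subsection{The amplitude}

Consider
\[
e^-(p_1)\,e^+(p_2)\to W^-(k)\,f_u(p_3)\,\bar f_d(p_4),
\]
where $(f_u,f_d)$ is a massless doublet of hypercharge $Y$, other than $(\nu_e,e)$. We write $P=p_1+p_2$, $q=p_3+p_4$, $s=P^2$, $x=q^2=m^2$, $w=M_W^2$ and $z=x/s$. We also need
\begin{gather}
a=P\cdot k=\tfrac12(s+w-x),\qquad b=q\cdot k=a-w,\qquad r=P\cdot q=s-a,\nonumber\\
\Lambda^2=a^2-sw=b^2-xw .
\end{gather}

Let $j^\mu=\bar v_2\gamma^\mu u_1$ and $J^\mu=\bar u_3\gamma^\mu v_4$, with the final fermions left-handed. Let $\epsilon$ be the conjugated $W$ polarization vector. The $W$ can be emitted from the electron, from either final fermion, or from a triple gauge vertex. The corresponding structures are
\begin{align}
I&=\frac{\bar v_2\,\sla J\,(\sla p_1-\sla k)\,\sla\epsilon\,u_1}{(p_1-k)^2},\qquad
F_d=\frac{\bar u_3\,\sla\epsilon\,(\sla p_3+\sla k)\,\sla j\,v_4}{(p_3+k)^2},\qquad
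F_u=-\frac{\bar u_3\,\sla j\,(\sla p_4+\sla k)\,\sla\epsilon\,v_4}{(p_4+k)^2},\nonumber\\
V&=2\,[\,(P\cdot\epsilon)(j\cdot J)+(J\cdot\epsilon)(j\cdot k)-(J\cdot k)(j\cdot\epsilon)\,].
\label{struct}
\end{align}
Put $F=(F_d-F_u)/2$ and $H=(F_d+F_u)/2$. For electron helicity $h=L,R$ the amplitude is $g^3\cA_h/(2\sqrt2)$, with
\begin{equation}
\cA_h=C_h\,I+\Delta_h\,F+\Sigma_h\,H+\tau_h\,V .
\label{amp}
\end{equation}
Here $C_h$ is the charged boson exchange in units of $g^2/2$. In the same units, $\Delta_h$ and $\Sigma_h$ are the difference and the sum of the neutral exchanges in $e^+e^-\to f_d\bar f_d$ and $e^+e^-\to f_u\bar f_u$.

As in Refs.~\cite{nng,egam}, we neglect mixing between light and heavy bosons and give the heavy bosons a common mass $M$. Then
\begin{align}
C_L&=\frac1{x-w}+\frac{\kappa_W}{x-M^2}, & C_R&=0,\nonumber\\
\Delta_L&=\Delta^0_L+\frac{\kappa_Z}{s-M^2}, & \Delta_R&=\frac{2s_W^2}{s}-\frac{2s_W^2}{s-M_Z^2},\nonumber\\
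\tau_L&=\frac{\Delta_L^0}{x-w}+\frac{\kappa_Z}{(s-M^2)(x-M^2)}, & \tau_R&=\frac{\Delta_R}{x-w},
\label{coef}
\end{align}
together with
\begin{align}
\Delta_L^0&=\frac{2s_W^2}{s}+\frac{1-2s_W^2}{s-M_Z^2},\nonumber\\
\Sigma_h&=-4Ys_W^2\left[\frac1s+\frac{T_h+s_W^2}{c_W^2(s-M_Z^2)}\right]+\frac{4YY_h\,t_W^2\,\kappa_B}{s-M^2}.
\label{coef2}
\end{align}
The electron quantum numbers are $(T_L,Y_L)=(-\frac12,-\frac12)$ and $(T_R,Y_R)=(0,-1)$, and $s_W$, $c_W$, $t_W$ are the sine, cosine and tangent of the weak angle.

The number $\kappa_W$ is the product of the $W'$ couplings to the electron and to the final pair, in SM units. Similarly, $\kappa_Z$ refers to the neutral $SU(2)$ partner of the $W'$, and $\kappa_B$ to a heavy hypercharge boson. The models are:
\begin{itemize}
\item SSM: $\kappa_W=1$ and $\kappa_Z=\kappa_B=0$.
\item UUM: $\kappa_B=0$, with $\kappa_W=\kappa_Z=-1$ for quark pairs and $\kappa_W=\kappa_Z=\tan^2\phi$ for lepton pairs. We take $\sin\phi=0.6$, as in Ref.~\cite{nng}.
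\item KK: $\kappa_W=\kappa_Z=\kappa_B=2$.
\end{itemize}

The relative signs can be checked with the Ward identity. For $\epsilon\to k$, Eq.~(\ref{amp}) becomes $[-C_h+\Delta_h+(s-x)\tau_h]\,j\cdot J$. The SM part of this vanishes for $M_W=M_Z=0$. The heavy part vanishes when $\kappa_W=\kappa_Z$, as it does in the two gauge theories.

To evaluate Eq.~(\ref{struct}), note that for left-handed spinors, with $K^\mu=\bar\chi\gamma^\mu\psi$,
\[
\bar\chi\,\sla n_1\sla n_2\sla n_3\,\psi=(n_1\cdot n_2)(n_3\cdot K)-(n_1\cdot n_3)(n_2\cdot K)+(n_2\cdot n_3)(n_1\cdot K)+i\det(n_1,n_2,n_3,K).
\]
The determinant is that of the contravariant components. Define
\[
E=j\cdot J,\qquad B=(J\cdot\epsilon)(j\cdot k)-(J\cdot k)(j\cdot\epsilon),\qquad A=i\det(j,J,k,\epsilon).
\]
Take the polar axis along $\vec k$ in the centre-of-mass frame, and let $\vec p_1$ have angles $(\theta,0)$ there. Let $\vec p_3$ have angles $(\theta',\varphi)$ in the pair rest frame, reached by a boost along this axis. With $c=\cos\theta$ and $c'=\cos\theta'$, the Dirac equation gives, for $h=L$,
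\begin{align}
I&=-\frac{2(p_1\cdot\epsilon)E+B+A}{b-\Lambda c}, & V&=2[(P\cdot\epsilon)E+B],\nonumber\\
F_d&=\frac{2(p_3\cdot\epsilon)E+B-A}{a-\Lambda c'}, & F_u&=-\frac{2(p_4\cdot\epsilon)E+B+A}{a+\Lambda c'} .
\label{red}
\end{align}

Write $X_\pm=(X^1\pm iX^2)/\sqrt2$. In their respective rest frames, and up to overall phases, the currents are
\[
j_\pm=\sqrt{\tfrac s2}\,(c\pm1),\quad j_z=-\sqrt s\sin\theta,\qquad
J_\pm=\sqrt{\tfrac x2}\,(c'\mp1)e^{\pm i\varphi},\quad J_z=-\sqrt x\sin\theta' .
\]
Hence $E=-rj_zJ_z/\sqrt{sx}-j_+J_--j_-J_+$. For the transverse polarizations $\epsilon_\pm=(0,1,\pm i,0)/\sqrt2$ we have $P\cdot\epsilon=0$ and
\begin{gather*}
2p_1\cdot\epsilon=-\sqrt{\tfrac s2}\sin\theta,\qquad 2p_3\cdot\epsilon=-2p_4\cdot\epsilon=-\sqrt{\tfrac x2}\sin\theta'\,e^{\pm i\varphi},\\
B=\Lambda\Big(\frac{j_zJ_\pm}{\sqrt s}-\frac{J_zj_\pm}{\sqrt x}\Big),\qquad
A=\mp\Big(\frac{a\,j_zJ_\pm}{\sqrt s}-\frac{b\,J_zj_\pm}{\sqrt x}\Big).
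\end{gather*}
For the longitudinal polarization $\epsilon_0$ we have $P\cdot\epsilon=\Lambda/\sqrt w$ and
\begin{gather*}
2p_1\cdot\epsilon=\frac{\Lambda-ac}{\sqrt w},\qquad 2p_{3,4}\cdot\epsilon=\frac{\Lambda\mp bc'}{\sqrt w},\\
B=-\Lambda\sqrt{\frac{w}{sx}}\;j_zJ_z,\qquad A=-\sqrt w\,(j_+J_--j_-J_+).
\end{gather*}
Inserting these in Eq.~(\ref{red}) and collecting powers of $e^{i\varphi}$ gives Table~\ref{hel}.

\begin{table}[t]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.5}
\caption{The structures of Eq.~(\ref{red}). Every entry is multiplied by the common factor of its row. Rows 1--5 each have a mirror row, obtained up to an overall sign by reversing $\Lambda$, $c$, $c'$ and $\varphi$ and replacing $\epsilon_+$ by $\epsilon_-$.}
\label{hel}
\medskip
\begin{tabular}{cclllll}
\hline
Row & $\epsilon$ & Common factor & $(b-\Lambda c)I$ & $(a-\Lambda c')F_d$ & $(a+\Lambda c')F_u$ & $V$\\ \hline
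0 & $\epsilon_0$ & $-\sin\theta\sin\theta'/\sqrt w$ & $r(ac-\Lambda)-\Lambda w$ & $r(\Lambda-bc')+\Lambda w$ & $-r(\Lambda+bc')-\Lambda w$ & $2\Lambda(r+w)$\\
1 & $\epsilon_+$ & $\sqrt{\frac s2}(1+c)\sin\theta'$ & $rc-x-\Lambda$ & $\frac x2(1+c')+b+\Lambda$ & $\frac x2(1+c')+b-\Lambda$ & $2\Lambda$\\
2 & $\epsilon_+$ & $\sqrt{\frac x2}\sin\theta\,(1-c')e^{i\varphi}$ & $a-\Lambda-\frac s2(1-c)$ & $r(1+c')+a+\Lambda$ & $r(1+c')+a-\Lambda$ & $2\Lambda$\\
3 & $\epsilon_0$ & $-\sqrt{\frac{sx}{4w}}(1+c)(1+c')e^{-i\varphi}$ & $ac-\Lambda-w$ & $\Lambda-bc'-w$ & $-\Lambda-bc'-w$ & $2\Lambda$\\
4 & $\epsilon_+$ & $-s\sqrt{\frac x8}\sin\theta\,(1+c)(1+c')e^{-i\varphi}$ & 1 & 0 & 0 & 0\\
5 & $\epsilon_+$ & $x\sqrt{\frac s8}(1-c)(1-c')\sin\theta'e^{2i\varphi}$ & 0 & 1 & 1 & 0\\ \hline
\end{tabular}
\end{table}

\subsection{The pair-mass spectrum}

Let $\av{XY}$ denote ${\rm Re}\,XY^*$, summed over $W$ polarizations and averaged over $c$, $c'$ and $\varphi$. Different rows of Table~\ref{hel} do not interfere. Within a row, the entry for $I$ depends only on $c$, the entries for $F_{u,d}$ depend only on $c'$, and the entry for $V$ is constant. All averages therefore factorize into one-dimensional integrals.

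Polynomial division and partial fractions reduce these integrals to
\[
\ell=\overline{(b-\Lambda c)^{-1}}=\frac1{2\Lambda}\ln\frac{b+\Lambda}{b-\Lambda},\qquad
\ell'=\overline{(a-\Lambda c')^{-1}}=\frac1{2\Lambda}\ln\frac{a+\Lambda}{a-\Lambda},
\]
and to $\overline{(b-\Lambda c)^{-2}}=1/(xw)$ and $\overline{(a-\Lambda c')^{-2}}=1/(sw)$. The useful combinations are $U_n=\frac32\,\overline{c^n(1-c^2)/(b-\Lambda c)}$ and their analogues $U_n'$ for the final pair:
\begin{equation}
U_0=\frac{3(b-xw\ell)}{2\Lambda^2},\quad U_1=\frac{bU_0-1}{\Lambda},\qquad
U_0'=\frac{3(a-sw\ell')}{2\Lambda^2},\quad U_1'=\frac{aU_0'-1}{\Lambda}.
\end{equation}

For each row, let $n$ be the average of the squared modulus of the common factor. Let $\hat X$ be the mean of the entry for $X$, including its denominator, with that weight. For example, in row 1,
\[
rc-x-\Lambda=(b-\Lambda c)-(r+\Lambda)(1-c),
\]
and the normalized weight is $\frac34(1+c)^2$. Hence $\hat I=1-\frac12(r+\Lambda)(U_0+U_1)$. The other rows are treated in the same way, with the results in Table~\ref{means}.

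\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.6}
\caption{Weights and weighted means. Lower signs refer to the mirror rows, whose overall signs are chosen so that $\hat V=2\Lambda$.}
\label{means}
\medskip
\begin{tabular}{cclll}
\hline
Row & $n$ & $\hat I$ & $\hat F$ & $\hat H$\\ \hline
0 & $\frac4{9w}$ & $arU_1-(r+w)\Lambda U_0$ & $(r+w)\Lambda U_0'-brU_1'$ & 0\\
1 & $\frac{4s}9$ & $-\frac12(\Lambda U_0+rU_1)\pm\frac12[3-(s-w)U_0]$ & $\Lambda U_0'+\frac x2U_1'$ & $\pm\frac12(s-w)U_0'$\\
2 & $\frac{4x}9$ & $\frac s2U_1-\Lambda U_0\mp\frac12(x-w)U_0$ & $\frac12(\Lambda U_0'-rU_1')$ & $\pm\frac12[3+(x-w)U_0']$\\
3 & $\frac{4sx}{9w}$ & $-\frac12(\Lambda U_0+aU_1)\pm\frac12[3-(s-x)U_0]$ & $\frac12(\Lambda U_0'+bU_1')$ & $\mp\frac12[3-(s-x)U_0']$\\ \hline
\end{tabular}
\end{table}

Any product that involves $V$, or that pairs $I$ with $F$ or $H$, equals $\sum n\hat X\hat Y$ over the seven rows of Table~\ref{means}. The remaining products are integrated directly from Table~\ref{hel}. With $S=sx+sw+xw$ we find $\av{FH}=\av{HV}=0$ and
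\begin{align}
\av{II}&=\frac{16x}{3}(b\ell-1)+\frac{4}{9w}\,[\Lambda^2+3s(x+w)],\nonumber\\
\av{FF}&=\frac{8s}{3}(a\ell'-1)-\frac{4sx(s+w)}{3a}\,\ell'+\frac4{9w}\,[\Lambda^2+3x(s+w)],\nonumber\\
\av{HH}&=\frac{8s}{3}(a\ell'-1)+\frac{4sx(s+w)}{3a}\,\ell',\nonumber\\
\av{VV}&=\frac{16\Lambda^2}{9w}(\Lambda^2+3S),\nonumber\\
\av{IV}&=-\frac{8\Lambda^2}{9w}(b+2SU_0),\qquad \av{FV}=\frac{8\Lambda^2}{9w}(a+2SU_0'),\nonumber\\
\av{IF}&=\sum n\hat I\hat F,\qquad \av{IH}=\sum n\hat I\hat H .
\label{gram}
\end{align}
For $h=R$ only $F$, $H$ and $V$ appear. They are linear in $j$, so the average over the beam direction gives the same functions.

The three-body phase space is $\Lambda\,dx/(64\pi^3s)$ times the angular average. The $W^+$ rate equals the $W^-$ rate by CP. For unpolarized beams and both charges, the cross section per flavour and colour of the pair is therefore
\begin{equation}
\frac{d\sigma}{dz}=\frac{\alpha^3}{32\,s_W^6}\,\frac{\Lambda}{s}\,D,\qquad
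D=\av{\cA_L\cA_L}+\av{\cA_R\cA_R}.
\label{xs}
\end{equation}
Equations (\ref{amp})--(\ref{coef2}), (\ref{gram}) and (\ref{xs}) give the complete tree-level spectrum away from the boson poles.

We use the inputs of Ref.~\cite{nng}: $M_W=80.33$~GeV, $M_Z=91.187$~GeV, $s_W^2=0.23124$ and $\alpha=1/128$. As a reference point, take $\sqrt s=0.5$~TeV and $z=0.45$. In units $s=1$, the values of $\frac{9w}4\av{XY}$ are
\[
\begin{array}{cccccccc}
II&IF&IH&IV&FF&FV&HH&VV\\
1.58009&-0.84532&-0.19823&-0.57795&0.89154&0.49963&0.68391&0.34689
\end{array}
\]

There are two independent checks. First, multiplied by $3w/16$, the functions $\av{II}$, $\av{VV}$ and $-\av{IV}$ are the SM functions $\mathcal G^{ff}$, $\mathcal G^{33}$ and $\mathcal G^{3f}$ of Refs.~\cite{muta,br}. At the reference point $\frac{3w}{4}\av{IF_u}=0.2157$, which is also the value of the function $\mathcal G^{u,d}(w;s,x)$ of Ref.~\cite{br}.

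Second, for $w/s\to0$ at fixed $z$ the $1/w$ terms cancel in the SM. The leading logarithm is
\begin{equation}
\frac{d\sigma}{dz}\to\frac{\alpha^3}{24s_W^6\,s}\,\frac{1+z^2}{1-z}\,R\,\ln\frac sw,\qquad R=\frac1z+\frac12+10Y^2t_W^4 .
\label{ll}
\end{equation}
The $1/z$ term is the splitting probability for $e_L\to\nu W$, namely $\frac{g^2}{16\pi^2}\frac{1+z^2}{1-z}\ln\frac sw$, times the annihilation cross section $g^4/(48\pi x)$. It includes the factors $\frac14$ for spins and 2 for charges. The other terms are final-state radiation. At $z=0.55$, Eq.~(\ref{ll}) exceeds the exact result by a factor of 2.7 at 0.5~TeV and 2.0 at 1~TeV, so the exact form is needed.

\subsection{Discovery limits}

To first order in $1/M^2$, Eqs.~(\ref{coef}), (\ref{coef2}) and (\ref{xs}) give the relative deviation
\begin{equation}
\frac{\delta\sigma}{\sigma}=-\frac{2s}{M^2}\,\rho,\qquad \rho=\kappa_W\rho_W+\kappa_Z\rho_Z+\kappa_B\rho_B .
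\label{dev}
\end{equation}
The coefficients are evaluated in the SM:
\[
\rho_W=\frac{\av{I\cA_L}}{sD},\qquad \rho_Z=\frac{\av{F\cA_L}}{sD},\qquad
\rho_B=\frac{4Yt_W^2}{sD}\sum_hY_h\av{H\cA_h}.
\]
Table~\ref{spec} lists their values. It shows that $\rho_W\simeq z$, as expected from the ratio of the two charged propagators. The neutral partner supplies at most 8\% of $\rho_W+\rho_Z$ at 0.5~TeV and 17\% at 1~TeV. The signal is thus mainly due to the $W'$, even when a degenerate $Z'$ is present.

\begin{table}[t]
\centering\small
\caption{The SM spectrum of Eq.~(\ref{xs}) and the coefficients of Eq.~(\ref{dev}), for quark pairs ($q$, $Y=\frac16$) and lepton pairs ($l$, $Y=-\frac12$).}
\label{spec}
\medskip
\begin{tabular}{ccrrrrrrrr}
\hline
$\sqrt s$ & $z$ & \multicolumn{2}{c}{$d\sigma/dz$ (fb)} & \multicolumn{2}{c}{$\rho_W$} & \multicolumn{2}{c}{$\rho_Z$} & \multicolumn{2}{c}{$\rho_B$}\\
(TeV) & & $q$ & $l$ & $q$ & $l$ & $q$ & $l$ & $q$ & $l$\\ \hline
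0.5 & 0.15 & 96.5 & 96.1 & 0.140 & 0.140 & $-0.006$ & $-0.006$ & 0.004 & 0.008\\
 & 0.25 & 50.3 & 49.8 & 0.235 & 0.232 & 0.007 & 0.007 & 0.009 & 0.019\\
 & 0.35 & 35.7 & 35.1 & 0.322 & 0.316 & 0.021 & 0.021 & 0.015 & 0.032\\
 & 0.45 & 28.4 & 27.7 & 0.407 & 0.396 & 0.031 & 0.032 & 0.022 & 0.047\\
 & 0.55 & 22.7 & 21.9 & 0.493 & 0.473 & 0.033 & 0.034 & 0.031 & 0.066\\
 & 0.65 & 14.6 & 14.0 & 0.586 & 0.553 & 0.020 & 0.021 & 0.042 & 0.092\\ \hline
1 & 0.15 & 25.4 & 25.5 & 0.155 & 0.154 & 0.010 & 0.010 & 0.005 & 0.015\\
 & 0.25 & 15.9 & 16.0 & 0.245 & 0.240 & 0.032 & 0.032 & 0.009 & 0.029\\
 & 0.35 & 12.7 & 12.7 & 0.328 & 0.318 & 0.055 & 0.055 & 0.015 & 0.044\\
 & 0.45 & 11.3 & 11.3 & 0.406 & 0.389 & 0.075 & 0.075 & 0.021 & 0.060\\
 & 0.55 & 10.7 & 10.6 & 0.483 & 0.456 & 0.089 & 0.089 & 0.027 & 0.077\\
 & 0.65 & 10.2 & 10.0 & 0.562 & 0.521 & 0.093 & 0.094 & 0.036 & 0.097\\
 & 0.75 & 8.9 & 8.6 & 0.652 & 0.592 & 0.075 & 0.077 & 0.047 & 0.126\\ \hline
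\end{tabular}
\end{table}

We keep only semileptonic events and treat the real $W$ in the narrow-width approximation. The events form two samples.
\begin{itemize}
\item In the quark sample, the pair is $ud$ or $cs$ and the $W$ decays to leptons. The dijet mass gives $m$. The number of channels times the branching ratio is $\nu_q=6\times\frac13=2$.
\item In the lepton sample, the pair is $\mu\nu$ or $\tau\nu$ and the $W$ decays to hadrons. The recoil gives $m^2=s+w-2\sqrt s\,E_W$. Here $\nu_l=2\times\frac23=\frac43$.
\end{itemize}

We use bins of width 0.1 in $z$, from 0.1 to 0.7 at 0.5~TeV and from 0.1 to 0.8 at 1~TeV. Each bin is evaluated at its midpoint, so it contains $N=0.1\,\nu L_{int}\,d\sigma/dz$ events. We follow the statistical prescription of Refs.~\cite{nng,egam}. A systematic error $\delta_s=0$ or 2\% per bin is added in quadrature, and the discovery limit is the mass at which $\chi^2=2.69$ (one-sided 95\% C.L.). From Eq.~(\ref{dev}),
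\begin{equation}
\chi^2=\frac{4s^2}{M^4}\,\mathcal K,\qquad
\mathcal K=\sum_{q,\,l}\ \sum_{\rm bins}\frac{\rho^2}{1/N+\delta_s^2},\qquad
M_{\rm lim}=\sqrt s\,\Big(\frac{4\mathcal K}{2.69}\Big)^{1/4}.
\label{chi}
\end{equation}
For the SSM with 500~fb$^{-1}$, the sum without and with the systematic error is $\mathcal K=3800$ and 1920 at 0.5~TeV, and $\mathcal K=2260$ and 1630 at 1~TeV. All limits are collected in Table~\ref{lim}. The terms omitted from Eq.~(\ref{dev}) are of relative order $s/M^2$ and shift them by about 2\% or less.

These are parton-level limits, obtained by evaluating the formulas above. We have not simulated the detector, and we apply no angular cuts, whereas Refs.~\cite{nng,egam} do. We also omit radiative corrections and reducible backgrounds. Two such backgrounds need attention in an experiment. Top pairs can enter the quark sample, and can be reduced with $b$ and extra-jet vetoes. Ordinary $W$ pairs with a lost hard photon can enter the lepton sample, and can be reduced by requiring a leptonic transverse mass above $M_W$.

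To test how much such effects matter, Table~\ref{lim} includes a degraded case. In it, half of the events are lost and a known background as large as the remainder is added. This replaces $1/N$ by $4/N$ in Eq.~(\ref{chi}), with $\delta_s=2\%$ as before.

\begin{table}[t]
\centering\small
\caption{Discovery limits on the $W'$ mass, in TeV, for $L_{int}=500$~fb$^{-1}$. The $\nu\bar\nu\gamma$ and $\nu q+X$ columns are from Ref.~\cite{proc}. The latter assume a backscattered laser.}
\label{lim}
\medskip
\begin{tabular}{clccccccc}
\hline
$\sqrt s$ & Model & \multicolumn{2}{c}{$e^+e^-\to\nu\bar\nu\gamma$} & \multicolumn{2}{c}{$e\gamma\to\nu q+X$} & \multicolumn{3}{c}{$e^+e^-\to Wf\bar f'$ (this work)}\\
(TeV) & & no syst. & syst. & no syst. & syst. & no syst. & syst. & degraded\\ \hline
0.5 & SSM & 4.3 & 1.7 & 4.1 & 2.6 & 4.3 & 3.7 & 2.9\\
 & UUM & 2.1 & 0.6 & 4.1 & 2.6 & 4.1 & 3.4 & 2.7\\
 & KK & 4.6 & 1.8 & 5.7 & 3.6 & 6.5 & 5.5 & 4.4\\ \hline
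1 & SSM & 5.3 & 2.2 & 5.8 & 4.2 & 7.6 & 7.0 & 5.3\\
 & UUM & 2.5 & 1.1 & 5.8 & 4.2 & 7.6 & 7.0 & 5.2\\
 & KK & 5.8 & 2.2 & 8.3 & 6.0 & 12.1 & 11.2 & 8.3\\ \hline
\end{tabular}
\end{table}

With systematic errors, the new limits exceed those from $\nu\bar\nu\gamma$ by factors of 2 to 6. They exceed those from the $e\gamma$ collider by factors of 1.3 to 1.9. Even the degraded limits lie above every earlier limit that includes systematic errors. Without systematic errors there is a gain in all models at 1~TeV and in the KK model at 0.5~TeV. The other two entries equal the best earlier values.

The gain does not come from using more than the ten bins of Refs.~\cite{nng,egam}. Merging the two samples leaves six or seven bins, and the SSM limits with systematic errors are still 3.3 and 6.6~TeV. Nor does it depend on the UUM angle. The quark sample alone, which is independent of $\phi$, gives 3.3 and 6.6~TeV in that model.

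The advantage grows with energy. In the limit of Eq.~(\ref{ll}), the logarithmic terms of Eq.~(\ref{gram}) give $\rho_W\to1/R$ and $\rho_Z\to1/(2R)$. For a fixed range of $z$, the tree-level limit therefore scales as $[L_{int}\,s\ln(s/w)]^{1/4}$ when statistical errors dominate, and as $\sqrt s$ when systematic errors dominate. By contrast, the statistical SSM limit from $\nu\bar\nu\gamma$ rises only from 4.3 to 5.3 to 6.0~TeV at $\sqrt s=0.5$, 1 and 1.5~TeV \cite{review}. With 8~ab$^{-1}$ at 1~TeV, Eq.~(\ref{chi}) gives an SSM limit of 15~TeV without the systematic error and 9.4~TeV with it.

For the exchange of an $SU(2)$ triplet ($\kappa_W=\kappa_Z=\kappa$, $\kappa_B=0$), little is lost by integrating over angles. The largest statistical $\chi^2$ that any analysis of these events can reach is $L_{int}\int(\delta\,d\sigma)^2/d\sigma$, taken over the full phase space \cite{opt}. To first order the change in the amplitude is $-\kappa(I+F)/M^2$. The Cauchy--Schwarz inequality then bounds this optimum by
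\[
\mathcal K\le\kappa^2\sum_{\rm bins}N\,\frac{\av{II}+2\av{IF}+\av{FF}}{s^2D}.
\]
At both energies, the right side exceeds the value from Eq.~(\ref{chi}) by at most 15\% in the quark sample and 27\% in the lepton sample. No angular analysis of these events can raise the statistical mass limit for a triplet by more than about 6\%.

\subsection{Constraints on couplings}

Let $C^l$ and $C^q$ be the left-handed $W'$ couplings to leptons and quarks, in SM units. The quark sample measures $\kappa_q=C^lC^q$ and the lepton sample measures $\kappa_l=(C^l)^2$, each divided by $M^2$. The samples are disjoint. By Eq.~(\ref{dev}), the one-standard-deviation error on $\kappa/M^2$ is $1/(2s\sqrt{\mathcal K})$, with $\mathcal K$ evaluated for that sample at $\kappa=1$.

For a lone $W'$, with 500~fb$^{-1}$ and the 2\% systematic error, the errors in TeV$^{-2}$ are
\[
\begin{array}{c|cc|cc}
\sqrt s\ ({\rm TeV})&\kappa_q/M^2&\text{from }e\gamma&\kappa_l/M^2&\text{from }\nu\bar\nu\gamma\\ \hline
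0.5&0.060&0.090&0.070&0.21\\
1&0.016&0.035&0.020&0.13
\end{array}
\]
The comparison columns are $1/(1.64M_{\rm lim}^2)$, using the earlier SSM limits in Table~\ref{lim}. For a triplet, our errors at 1~TeV become 0.014 and 0.017~TeV$^{-2}$.

The ratio $\kappa_l/\kappa_q=C^l/C^q$ does not require the $W'$ mass. It equals $+1$ in the SSM and KK models and $-\tan^2\phi$ in the UUM. The first two models deplete both samples, while the UUM gives an excess of quark pairs and a deficit of lepton pairs. For example, at $\sqrt s=1$~TeV and $M=6.5$~TeV, the quark sample separates the UUM from a triplet with SM couplings by 3.4 standard deviations. The process $e\gamma\to\nu q+X$ measures only $\kappa_q$ and cannot determine $\phi$ \cite{egam}.

\section{Summary}

The pair-mass spectrum of $e^+e^-\to Wf\bar f'$ extends the charged-current reach of a linear collider for left-handed $W'$ bosons. At 1~TeV, with 500~fb$^{-1}$ and systematic errors included, the parton-level limits are 7.0~TeV in the SSM and UUM and 11.2~TeV in the KK model. The best earlier values were 4.2 and 6.0~TeV. The SSM limit lies above the 6.0~TeV direct bound of ATLAS \cite{atlas}, although the degraded one does not at this luminosity.

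The improvement concerns searches for charged-current exchange. Where a degenerate $Z'$ exists, $e^+e^-\to f\bar f$ reaches higher masses through the neutral boson \cite{ilc}. Precision electroweak data and Drell--Yan tails \cite{cms} give further indirect constraints. The method also offers nothing for the $W_R$ of the Left-Right model, which does not interfere with the SM amplitude. For left-handed bosons, it tests the charged interaction itself and separates its quark and lepton couplings in the ordinary $e^+e^-$ mode.

\end{document}
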